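\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}
\title{Singular Sets of Complete Solutions to the Boundary Yamabe Equation on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which closed subsets of the boundary of a compact Riemannian manifold of dimension $n\ge3$ are the singular set of a complete scalar-flat conformal metric with constant positive boundary mean curvature. Such a metric exists if and only if the manifold has positive conformal type, the set has zero $W^{1,n/2}$ capacity in the boundary, and the pair is not a Euclidean ball with one boundary point. No flatness, umbilicity or nondegeneracy is assumed, and there is no restriction on the dimension. Without completeness, the capacity condition disappears: there are weak solutions that are singular on the whole boundary.
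\end{abstract}

\section{Introduction}
This paper determines where a complete solution of the boundary Yamabe equation can be singular. Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$ with boundary $\Sigma$, and let $\Lambda\subset\Sigma$ be closed and nonempty. We look for positive functions $u\in C^\infty(M\setminus\Lambda)$ satisfying
\begin{equation}\label{eq:main}
\begin{cases}
-L_gu=0,&\text{in }M\setminus\Sigma,\\
B_gu=u^{\frac n{n-2}},&\text{on }\Sigma\setminus\Lambda,
\end{cases}
\end{equation}
where
\[
L_g=\Delta_g-c_nR_g,\qquad B_g=\partial_{\nu_g}+\frac{n-2}2h_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]
We write $R_g$ for the scalar curvature, $\nu_g$ for the outer unit normal and $h_g$ for the average of the principal curvatures. The equation says that $u^{4/(n-2)}g$ is scalar-flat with constant positive boundary mean curvature. A solution is \emph{complete} if this metric is complete on $M\setminus\Lambda$. The manifold has \emph{positive type} if
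\[
\mathcal E_g(\varphi)=\int_M\bigl(|\nabla\varphi|^2+c_nR_g\varphi^2\bigr)+\frac{n-2}2\int_\Sigma h_g\varphi^2
\]
is positive definite on $H^1(M)$.

For manifolds without boundary, the corresponding question is the singular Yamabe problem. Schoen and Yau \cite{SY} showed that the singular set of a complete conformal metric of constant positive scalar curvature on a domain of $S^n$ has Hausdorff dimension at most $(n-2)/2$. Schoen \cite{Schoen} constructed such metrics for finite sets with at least two points; Mazzeo and Pacard \cite{MP96,MP99} treated submanifolds and gave a second construction for points. The domains of the sphere that carry complete metrics of negative or zero constant scalar curvature were characterized through capacities by Labutin \cite{Labutin} and Karakhanyan \cite{Kar}. In the positive case, Li and Zhang \cite{LZ} recently obtained all closed subsets of $S^n$ with at least two points and dimension less than $(n-2)/2$. Chen and Ma \cite{CM}, after earlier work of Byde \cite{Byde} and others, obtained all finite sets with at least two points on closed manifolds of positive Yamabe constant. The case of one point is announced in \cite{HJWXZ}.

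The boundary problem goes back to Escobar \cite{Escobar}, and the local behavior of its isolated singularities is now well understood. Caffarelli, Jin, Sire and Xiong \cite{CJSX} proved that, for the flat metric, a non-removable isolated singularity $x$ satisfies
\begin{equation}\label{eq:twosided}
c\,d_g(\cdot,x)^{-\frac{n-2}2}\le u\le C\,d_g(\cdot,x)^{-\frac{n-2}2}\qquad\text{near }x.
\end{equation}
Liao and Ma \cite{LM}, whose paper is our starting point, proved \eqref{eq:twosided} and asymptotic symmetry for all metrics in dimensions $3$ and $4$. The global singular solutions on the half-space were then classified as Fowler solutions by Jin, Liao and Xiong \cite{JLX} and by Bogo \cite{Bogo1}. Liao \cite{Liao} showed that the upper bound holds for all metrics exactly when $n\le17$, and \eqref{eq:twosided} implies convergence to a Fowler solution in every dimension \cite{Bogo2,Liao}.

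Much less is known about existence. On the flat half-space, \eqref{eq:main} is the fractional Yamabe equation of order $1/2$. For that equation, solutions have been constructed with finitely many singular points \cite{ADGW}, and with singularities along smooth submanifolds \cite{ACDFGW}, up to dimension $(n-2)/2$ \cite{CD}.

We settle the existence question for all manifolds and all closed subsets of the boundary. For compact $K\subset\Sigma$, put
\[
\Capa(K)=\inf\Bigl\{\int_\Sigma\bigl(|\nabla\varphi|^{n/2}+|\varphi|^{n/2}\bigr):\ \varphi\in\operatorname{Lip}(\Sigma),\ \varphi\ge1\text{ near }K\Bigr\}.
\]

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $\Lambda\subset\Sigma$ be closed and nonempty. Then \eqref{eq:main} has a complete positive solution if and only if the following three conditions hold:
\begin{enumerate}[\rm(i)]
\item $(M,g)$ has positive type;
\item $\Capa(\Lambda)=0$;
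\item $\Lambda$ has at least two points if $(M,g)$ is conformally equivalent to a Euclidean ball.
\end{enumerate}
The solution can be chosen to satisfy \eqref{eq:twosided} at every isolated point $x$ of $\Lambda$.
\end{thm}

Condition (ii) forces $\dim_H\Lambda\le(n-2)/2$, and it holds whenever $\Lambda$ has finite Hausdorff measure of that dimension \cite[Section 5.1]{AH}. The theorem also shows that the singularities described in \cite{LM,Liao,Bogo2} occur at every boundary point of every manifold of positive type.

The second result shows that the capacity condition comes from completeness alone. It is a boundary counterpart of the examples of Pacard \cite{Pacard} and Chen and Lin \cite{CL} on the sphere.

\begin{thm}\label{thm:weak}
Let $\Lambda\subset\Sigma$ be closed and nonempty, and assume {\rm(i)} and {\rm(iii)}. There is a positive $u\in L^1(M)$, with boundary values in $L^{n/(n-2)}(\Sigma)$, which is smooth on $M\setminus\Lambda$, is unbounded near every point of $\Lambda$, and satisfies
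\[
-\int_MuL_g\varphi+\int_\Sigma uB_g\varphi=\int_\Sigma u^{\frac n{n-2}}\varphi\qquad\text{for all }\varphi\in C^\infty(M).
\]
\end{thm}

The solutions are built from chains of shrinking bubbles, one chain for each point of a countable subset of $\Lambda$. The idea of balancing the forces between infinitely many bubbles is due to Schoen \cite{Schoen}; see \cite{ADGW} for a nonlocal version. Two obstacles have to be overcome.

The first is the size of $\Lambda$. At the critical dimension, length near $\Lambda$ has to come from the combined field of a large cloud of bubbles. We therefore need estimates that do not depend on the number of bubbles. They are obtained under the condition that every partial sum of the bubbles is almost a supersolution. The main estimate, Proposition~\ref{prop:compare}, compares the forces in a family with those in any subfamily. Together with a Pohozaev identity, it keeps the tension almost constant along arbitrarily long chains. Clouds with the required properties are provided by the potential theory of Hedberg and Wolff \cite{AH} and of Maz'ya and Verbitsky \cite{MV}.

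The second is the curvature of $g$. In high dimensions it acts on the first bubble of a chain much more strongly than the other bubbles do. Its order of vanishing varies from point to point, and the resulting force in the scale variable has no fixed sign. We choose scales at which one homogeneous term of the metric dominates. The force is then given by a positive polynomial, and a semialgebraic argument yields a boundary condition for Brouwer's theorem that holds for every strength of the surrounding field. The positivity is of the kind found by Ara\'ujo \cite{Araujo}, Brendle \cite{Brendle} and Chen \cite{SChen}; we include a proof. When $\Lambda$ is finite, the first chain is held in place by a curvature term or by the mass, following the same three alternatives as in \cite{CM}. This is the only place where the positive mass theorem is used.

Section~\ref{sec:exist} proves a general existence theorem. Section~\ref{sec:proofs} proves that (i)--(iii) are necessary and deduces Theorems~\ref{thm:main} and~\ref{thm:weak}. The potential estimates and the curvature computations are in the two appendices.

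\section{The existence theorem}\label{sec:exist}
In this section $(M,g)$ has positive type. Put
\[
a=\frac{n-2}2,\qquad p=\frac n{n-2}=1+\frac1a,\qquad\text{so that }\dim\Sigma=2a+1.
\]
We write $d=d_g$ and $B(x,s)=\{x'\in\Sigma:d(x,x')<s\}$. Integrals without a domain are taken over the boundary, and $\asymp$ means comparable up to constants.

Let $Gf$ be the solution of $L_gu=0$, $B_gu=f$. The kernel of $G$ is continuous off the diagonal and symmetric on $\Sigma\times\Sigma$. It satisfies the standard estimates (see, e.g., \cite{Almaraz})
\begin{equation}\label{eq:green}
G\asymp d^{-2a}\ \text{ on }M\times\Sigma,\qquad d^{2a}G\to\gamma\ \text{ uniformly as }d\to0,
\end{equation}
where $\gamma|y-y'|^{-2a}$ is the kernel of the corresponding operator $I$ on $\R^n_+$. By the triangle inequality,
\begin{equation}\label{eq:3G}
G(V\,Gf)\le C\|GV\|_\infty\,Gf\qquad\text{for }V,f\ge0.
\end{equation}
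The Wolff potential of a measure $\nu$ on $\Sigma$ is
\[
\mathcal W\nu(x)=\int_0^\infty\nu(B(x,s))^{1/a}\,\frac{ds}{s^2}.
\]

\begin{thm}\label{thm:exist}
Let $E\subset\Sigma$ be a nonempty countable union of compact sets of capacity zero, with at least two points if $M$ is conformally a ball. Then there is a positive $u\in L^p(\Sigma)$ such that $u=G(u^p)$, the function $G(u^p)$ is smooth on $M\setminus\overline E$, and
\[
\mathcal W(u^p\,d\sigma)=\infty\quad\text{at every point of }E.
\]
Moreover, \eqref{eq:twosided} holds at every isolated point of $\overline E$.
\end{thm}

\subsection{Normal coordinates and the second variation}
On $\R^n_+$ and on its boundary, respectively, let
\[
U(y)=\Bigl(\frac{n-2}{|y'|^2+(1+y_n)^2}\Bigr)^a,\qquad \theta(y)=\frac{(2y,\ |y|^2-1)}{1+|y|^2}\in S^{n-1}.
\]
Put $X_i=\mathcal X_i=\partial_i$ for $i<n$, $X_n=y\cdot\nabla$ and $\mathcal X_n=X_n+a$. On the boundary,
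\begin{equation}\label{eq:flat}
I(U^p)=U,\qquad \mathcal X_iU=-a\theta_iU,\qquad I(p\,\theta U^p)=\theta U.
\end{equation}
Fix a smooth $Y:\R^{n-1}\to\R^n$, supported in the unit ball, with $\int YU=0$ and $\int Y_i\theta_jU=\delta_{ij}$.

Call a symmetric tensor on $\R^n_+$ \emph{trivial} if it has the form $\mathcal L_V\delta+f\delta$, with $V$ tangent to the boundary. Let $\mathcal P_k$ be the space of symmetric tensors whose entries are homogeneous polynomials of degree $k$. Fix a complement $\mathcal N_k\subset\mathcal P_k$ of the subspace of trivial tensors with polynomial $V$ and $f$.

If $V$ and $f$ are homogeneous of degrees $k+1$ and $k\ge1$, the coordinate change $\zeta\mapsto\zeta+V(\zeta)$ and the factor $e^f$ add $\mathcal L_V\delta+f\delta$ to the Taylor term of degree $k$ of a metric, and do not change the lower terms. By induction, each $x\in\Sigma$ has a boundary chart $\{|\zeta|<r_0,\ \zeta_n\ge0\}$ centered at $x$, and a positive function $w_x$ with $w_x(x)=1$, such that
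\begin{equation}\label{eq:normal}
w_x^{2/a}g=\delta+A,\qquad A=\sum_{1\le k\le a}A_k+O(|\zeta|^{\lfloor a\rfloor+1}),\qquad A_k\in\mathcal N_k.
\end{equation}
We fix these charts, with all derivative bounds uniform in $x$.

Consider the functional
\[
J(g,v)=\frac12\mathcal E_g(v)-\frac1{p+1}\int v^{p+1}\,d\sigma_g
\]
on $\R^n_+$, with partial derivatives $J_g$ and $J_v$. Its invariance under translations and dilations is the Pohozaev identity
\begin{equation}\label{eq:poh}
J_v(g,v)[\mathcal X_iv]+J_g(g,v)[X_ig]=0,\qquad 1\le i\le n,
\end{equation}
where $X_i$ acts on the entries of $g$. The pair $(\delta,U)$ is a critical point of $J$ in both variables; see \eqref{eq:firstvar}. Let $\mathcal J$ be the Hessian there. With $\jy=1+|y|$ and $|A|_2=\sum_{l\le2}\jy^l|\nabla^lA|$, put
\[
\|\phi\|=\|\nabla\phi\|_{L^2(\R^n_+)},\qquad
\|A\|_*^2=\int_{\R^n_+}|A|_2^2\jy^{-4a-2}+\int_{\R^{n-1}}|A|_2^2\jy^{-4a-1}.
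\]
The Hardy inequalities
\begin{equation}\label{eq:hardy}
\int_{\R^n_+}\jy^{-2}\phi^2+\int_{\R^{n-1}}\jy^{-1}\phi^2\le C\|\phi\|^2
\end{equation}
show that $\mathcal J$ is bounded in these norms. Polynomial tensors of degree less than $a$ have finite norm.

The metric $a^{-2}U^{2/a}\delta$ is that of the unit ball $\mathbb B$ with one boundary point removed. For $\phi=Uf$, the value of $\mathcal J$ on $(0,\phi)$ is a positive multiple of
\begin{equation}\label{eq:steklov}
\int_{\mathbb B}|\nabla f|^2-\int_{\partial\mathbb B}f^2.
\end{equation}
The Steklov eigenvalues of $\mathbb B$ are $0,1,2,\dots$. So the kernel of this form is spanned by the $\mathcal X_iU$, and the form is invertible on $\{\phi:\int Y\phi=0\}$. Let $\phi_A$ be the element of this subspace such that $\mathcal J((A,\phi_A),(0,\psi))=0$ for all $\psi$ in it. Define the bounded symmetric form
\[
Q(A,A')=-\frac1{2a}\mathcal J\bigl((A,\phi_A),(A',\phi_{A'})\bigr),\qquad Q(A)=Q(A,A).
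\]
Let $\chi_L(y)=\chi(y/L)$, where $\chi$ is a cutoff equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$.

\begin{lem}\label{lem:positive}
Let $0\ne A\in\mathcal N_k$. If $k<a$, then $q_A(b)=Q(A(b+\cdot))$ is a strictly positive polynomial in $b\in\R^{n-1}$ of degree at most $2k$. If $k=a$, then $Q(\chi_LA)\asymp\log L$ for large $L$.
\end{lem}
\begin{proof}See Appendix~\ref{app:B}.\end{proof}

Let $\mathcal Q$ be the compact set consisting of the pair $(a,1)$ and the pairs $(k,q_A)$ with $1\le k<a$, $A\in\mathcal N_k$ and $|A|=1$. For $(k,q)\in\mathcal Q$, put
\[
\bv_{k,q}(b)=\bigl(\nabla q(b),\ 2kq(b)-b\cdot\nabla q(b)\bigr)\in\R^n.
\]

\begin{lem}\label{lem:radius}
There are $\ell_0\ge1$ and $c_0>0$ such that each $(k,q)\in\mathcal Q$ has a radius $\ell\in[1,\ell_0]$ with
\[
\Bigl|\omega\nabla q(b)-\Bigl(\frac{4k\omega q(b)}{1+\ell^2}+s\Bigr)b\Bigr|\ge c_0(\omega+s)\qquad\text{for }|b|=\ell\text{ and }\omega,s\ge0.
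\]
\end{lem}
\begin{proof}
Fix $(k,q)$. The set of $b$ such that $\nabla q(b)=\bigl(4kq(b)/(1+|b|^2)+s\bigr)b$ for some $s\ge0$ is semialgebraic. If it is unbounded, the curve selection lemma \cite{BCR} gives a $C^1$ curve $b(r)$ in it, with $|b(r)|=r$ for all large $r$. Since $b\cdot b'=r$,
\[
\frac d{dr}\log q(b(r))\ge\frac{4kr}{1+r^2}.
\]
Then $q(b(r))\ge cr^{4k}$, which contradicts $\deg q\le2k$. So the set is bounded. Take $\ell$ beyond it. The left side of the inequality does not vanish on the compact set $\{|b|=\ell,\ \omega+s=1\}$. This gives the inequality for $q$ and for all nearby polynomials, and finitely many such neighborhoods cover $\mathcal Q$.
\end{proof}

\subsection{A reduction that is uniform in the number of bubbles}
From now on $\eps>0$ is small, and $o(1)$ denotes a quantity bounded by a function of $\eps$ that tends to zero with $\eps$. This function and the constants $C,c$ do not depend on the number or position of the bubbles.

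\subsubsection{Step 1: Bubbles and their interactions}
A \emph{bubble} is a triple $z=(x,b,\la)$ with base point $x\in\Sigma$, offset $b\in\R^{n-1}$, $|b|\le\ell_0$, and scale $0<\la\le\eps$. In the chart \eqref{eq:normal} we write $\zeta=\la(b+y)$, and we rescale functions by
\[
u^z(y)=\la^a(u/w_x)(\la(b+y)).
\]
On the part of $\Sigma$ in the chart let $f_z=\la^{-a-1}U(y)^p$ and $\theta_z=\theta(y)$. Elsewhere let $f_z=0$ and $\theta_z=e_n$. Define $U_z=Gf_z$, and define $Y_z$ by $\int_\Sigma Y_zu=\int_{\R^{n-1}}Yu^z$. For a family $(z_j)$ we write $U_j,\theta_j,Y_j$, and
\[
\Phi_{jl}=\int U_jU_l^p,\qquad F_{jl}=\int\theta_jU_jU_l^p,\qquad\text{so that }|F_{jl}|\le\Phi_{jl}.
\]
The vector $F_{jl}$ is the force exerted on $z_j$ by $z_l$.

\begin{lem}\label{lem:bubble}
\begin{enumerate}[\rm(a)]
\item $U_z\asymp G(U_z^p)\asymp\la^a(\la+d(\cdot,x))^{-2a}$ on $M$, and $|Y_z|\le CU_z^p$. As $\la\to0$, $(U_z)^z\to U$ locally uniformly.
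\item For each $\eta>0$ there is $\eta'>0$ such that $0\le\psi\le1$ and $\int\psi U_z^{p+1}\le\eta'$ imply $G(\psi U_z^p)\le\eta U_z$ on $\Sigma$.
\item $G(U_z^p)=(1+o(1))U_z$ and $G(p\,\theta_zU_z^p)=(\theta_z+o(1))U_z$ on $\Sigma$.
\item $\Phi_{jl}=(1+o(1))\Phi_{lj}\asymp(\la_j\la_l)^a(\la_j+\la_l+d(x_j,x_l))^{-2a}$, and
\[
F_{jl}=\begin{cases}(e_n+o(1))\Phi_{jl},&\text{if }\la_l+d(x_j,x_l)\ge\la_j/\eps,\\
(\theta(-b_j)+o(1))\Phi_{jl},&\text{if }x_l=x_j\text{ and }\la_l\le\eps\la_j.\end{cases}
\]
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app:A}.\end{proof}

\subsubsection{Step 2: Sparse families and the linear estimate}
For a finite family $(z_j)_{j\in\mathcal I}$ and $S\subset\mathcal I$, put $W_S=\sum_{j\in S}U_j$, $W=W_{\mathcal I}$ and $\|\phi\|_W=\sup_\Sigma|\phi|/W$. The family is \emph{sparse} if
\begin{equation}\label{eq:sparse}
G(W_S^p)\le(1+\eps)\sum_{j\in S}G(U_j^p)\ \text{ on $\Sigma$ for all }S\subset\mathcal I,\qquad\sum_{l\ne j}\Phi_{jl}\le\eps\ \text{ for all }j.
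\end{equation}
Subfamilies of a sparse family are sparse. The \emph{cores} $\Omega_j=\{W-U_j\le\sqrt\eps\,U_j\}\subset\Sigma$ are disjoint, and Chebyshev's inequality gives $\int_{\Sigma\setminus\Omega_j}U_j^{p+1}\le C\sqrt\eps$. By \eqref{eq:sparse} and Lemma~\ref{lem:bubble}(b),
\begin{equation}\label{eq:core}
G\Bigl(W_S^p-\sum_{j\in S}\one_{\Omega_j}U_j^p\Bigr)=o(1)W_S\qquad\text{for all }S\subset\mathcal I.
\end{equation}
The function in parentheses is nonnegative.

\begin{lem}\label{lem:linear}
Let the family be sparse and let $V=(p+o(1))W^{p-1}$. For $f\in L^\infty(\Sigma)$ and $d_j\in\R^n$, the problem
\[
\phi=G\Bigl(V\phi-\sum_j\beta_j\cdot Y_j\Bigr)+f,\qquad\int Y_j\phi=d_j
\]
has a unique solution $(\phi,\beta)$, and $\|\phi\|_W+\max|\beta_j|\le C(\|f\|_W+\max|d_j|)$.
\end{lem}
\begin{proof}
As $G$ is compact on $L^\infty(\Sigma)$, it suffices to prove the estimate. If it fails, there is a sequence of families with $\eps\to0$ and of solutions with $\|\phi\|_W+\max|\beta_j|=1$ and $\|f\|_W+\max|d_j|\to0$. By \eqref{eq:core},
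\[
\phi=\sum_j\phi_j+o(1)W,\qquad\phi_j=G\bigl(pU_j^{p-1}\one_{\Omega_j}\phi-\beta_j\cdot Y_j\bigr),\qquad|\phi_j|\le CU_j.
\]
Thus $|\phi-\phi_j|\le C(W-U_j)+o(1)U_j$, and $\int U_j^p|\phi-\phi_j|\to0$.

Choose any index $j$ in each family and rescale at $z_j$. The sources of the $\phi_j$ are then bounded by $CU^p$ and converge weakly along a subsequence. By \eqref{eq:green}, the rescaled $\phi_j$ converge pointwise to a function $\psi$ with
\[
|\psi|\le CU,\qquad\psi=I(pU^{p-1}\psi-\beta\cdot Y),\qquad\int Y\psi=0.
\]
Pairing the equation with $p\,\theta U^p$ gives $\beta=0$. Then $\psi$ is a combination of the $\theta_iU$, so $\psi=0$. Hence $\beta_j\to0$ and $\int U_j^p|\phi|\to0$, and Lemma~\ref{lem:bubble}(b) gives $\phi_j=o(1)U_j$. Since the indices were arbitrary, these limits are uniform in $j$. This contradicts the normalization.
\end{proof}

\subsubsection{Step 3: Comparison with a subfamily}
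For a sparse family we solve the projected problem
\begin{equation}\label{eq:proj}
u=G\Bigl(u^p-\sum_jc_j\cdot Y_j\Bigr),\qquad\int Y_ju=0.
\end{equation}
With $u=W+\phi$, this is the problem of Lemma~\ref{lem:linear} with $V=pW^{p-1}$, $d_j=-\int Y_jW=o(1)$ and
\[
f=G(W^p)-W+G\bigl((W+\phi)^p-W^p-pW^{p-1}\phi\bigr).
\]
Here $G(W^p)-W=o(1)W$, and the last term has Lipschitz constant $C\eta$ on the ball $\|\phi\|_W\le\eta\le\frac12$. The contraction principle gives a unique solution in a fixed small ball, and
\begin{equation}\label{eq:small}
u=(1+o(1))W,\qquad c_j=o(1).
\end{equation}
It is smooth, and it depends continuously on the offsets and scales. Let $(u^S,c^S)$ denote the solution for the subfamily $S$. For a single bubble $z$ we denote the multiplier by $\bs(z)$.

\begin{prop}\label{prop:compare}
Let $S$ be a nonempty subset of a sparse family, $S'$ its complement and $\Phi(S)=\sum_{j\in S,\,l\in S'}\Phi_{jl}$. Then
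\[
\sum_{j\in S}\Bigl|c_j-c_j^S-\sum_{l\in S'}F_{jl}\Bigr|=o(1)\Phi(S).
\]
\end{prop}
\begin{proof}
Put $v=u-u^S$, $V=p(u^S)^{p-1}$, $P=u^p-(u^S)^p-Vv$ and $D=\int W_S^p|v|$. Then $\int Y_jv=0$ for $j\in S$, and
\[
v=G\Bigl(Vv-\sum_{j\in S}(c_j-c_j^S)\cdot Y_j+\varrho\Bigr),\qquad\varrho=P-\sum_{l\in S'}c_l\cdot Y_l.
\]
We first show that
\begin{equation}\label{eq:source}
\int W_S\Bigl|\varrho-\sum_{l\in S'}U_l^p\Bigr|=o(1)(\Phi(S)+D).
\end{equation}
By \eqref{eq:small}, $|v|\le W_{S'}+\eta W$ for some $\eta=o(1)$ with $\eta\ge\eps$. Split $\Sigma$ into three regions.
\begin{itemize}
\item Where $W_{S'}\le\sqrt\eta\,W_S$, we have $|v|\le C\sqrt\eta\,W_S$ and $|P|\le C\sqrt\eta\,W_S^{p-1}|v|$. This region contains the cores $\Omega_j$, $j\in S$.
\item On $\Omega_l$ with $l\in S'$, we have $P=(1+o(1))U_l^p$.
\item On the remaining set $Z$, we have $|v|\le CW_{S'}$, so $W_S|P|\le C(W_SW_{S'}^p+W_S^pW_{S'})$.
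\end{itemize}
The set $Z$ meets no core. By the symmetry of $G$ and \eqref{eq:core},
\[
\int_ZW_S^pW_{S'}\le C\int G(\one_ZW_S^p)\sum_{l\in S'}U_l^p=o(1)\Phi(S).
\]
The same argument with $S$ and $S'$ exchanged bounds $\int_ZW_SW_{S'}^p$ and $\sum_{l\in S'}\int_{\Sigma\setminus\Omega_l}W_SU_l^p$ by $o(1)\Phi(S)$. Since $c_l\cdot Y_l=o(1)U_l^p$, this proves \eqref{eq:source}.

Now let $\phi$ solve the problem of Lemma~\ref{lem:linear} for the family $S$, with the present $V$, with $f=G\psi$, and with data $d_j$. The symmetry of $G$ gives
\begin{equation}\label{eq:dual}
\sum_{j\in S}(c_j-c_j^S)\cdot d_j+\int v\psi=\int\phi\varrho.
\end{equation}
Take $d_j=0$ and $\psi=W_S^p\operatorname{sign}v$. Then $|\phi|\le CW_S$, so $D\le C\Phi(S)+o(1)D$. Thus $D\le C\Phi(S)$, and the right side of \eqref{eq:source} is $o(1)\Phi(S)$.

Next take $\psi=0$ and arbitrary $|d_j|\le1$, and put $\phi_0=\sum_{j\in S}d_j\cdot\theta_jU_j$. We have
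\[
\Bigl|W_S^{p-1}\phi_0-\sum_{j\in S}d_j\cdot\theta_jU_j^p\Bigr|\le W_S^p-\sum_{j\in S}U_j^p.
\]
So \eqref{eq:sparse} and Lemma~\ref{lem:bubble} give $\phi_0-G(V\phi_0)=o(1)W_S$ and $\int Y_j\phi_0=d_j+o(1)$. By Lemma~\ref{lem:linear}, $\phi=\phi_0+o(1)W_S$. Now \eqref{eq:dual} and \eqref{eq:source} yield
\[
\sum_{j\in S}d_j\cdot\Bigl(c_j-c_j^S-\sum_{l\in S'}F_{jl}\Bigr)=o(1)\Phi(S).
\]
Taking the supremum over the $d_j$ completes the proof.
\end{proof}

\subsection{Consequences of the Pohozaev identity}
Proposition~\ref{prop:compare} will be applied to single bubbles and to pieces of one chain. We need to know $c^S$ in these two cases. With the notation of \eqref{eq:normal}, put
\[
\omega(x,\la)=\Bigl(\sum_{1\le k<a}|A_k|\la^k\Bigr)^2.
\]
A scale $\la$ is \emph{regular} at $x$ if this sum vanishes, or if one of its terms is at least $1/\eps$ times the sum of the others. The terms have different degrees, so the logarithms of the other scales form a set of measure at most $C(\eps,n)$. Hence there is $R'=R'(\eps,n)$ such that every interval $[s/R',s]$ contains a regular scale.

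\begin{prop}\label{prop:self}
Let $z=(x,b,\la)$ be a bubble.
\begin{enumerate}[\rm(a)]
\item With $\omega=\omega(x,\la)$, we have $|\bs(z)|\le C(\omega+\la^{2a-1/4})$. If $\la$ is regular at $x$, there is $(k,q)\in\mathcal Q$, independent of $b$, such that
\[
\bs(z)=\omega\,\bv_{k,q}(b)+o(1)(\omega+\la^{2a-1/4}).
\]
\item Suppose that $M$ is not conformally a ball, and fix $x$. There are $(k,q)\in\mathcal Q$ and a positive function $\omega_*(\la)$, comparable to $\la^{2k}$ or to $\la^{2k}\log(1/\la)$, such that $\bs(z)/\omega_*(\la)\to\bv_{k,q}(b)$ as $\la\to0$, uniformly in $b$.
\end{enumerate}
\end{prop}
\begin{proof}See Appendix~\ref{app:B}.\end{proof}

\begin{prop}\label{prop:flux}
Let $S$ be a sparse family with a common base point $x$, whose scales decrease by a factor of at least $2$ at each step. Let $\la$ be the largest scale. There are vectors $\xi_j=(b_j,1)+o(1)$ such that
\[
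\Bigl|\sum_{j\in S}\xi_j\cdot c_j^S\Bigr|\le C\la^{1/2}.
\]
\end{prop}
\begin{proof}
With $r=d(\cdot,x)$, Lemma~\ref{lem:bubble}(a) gives
\begin{equation}\label{eq:chainbound}
W_S\le C\varpi(r),\qquad\varpi(r)=\min(r^{-a},\la^ar^{-2a}).
\end{equation}
So $|u^S|\le CG(\varpi^p)\le C\varpi$ on $M$. At distance $r$, only the $Y_j$ with $\la_j\ge cr$ are nonzero. Elliptic estimates on half-annuli therefore give $|\nabla^lu^S|\le Cr^{-l}\varpi(r)$ for $l\le2$.

Apply \eqref{eq:poh} with $i=n$, in the coordinates $\zeta$, to the metric $\delta+A$ and to $v=\chi_{r_0/4}\,u^S/w_x$. The cutoff contributes $O(\la^{2a})$, so
\[
J_v[\mathcal X_nv]=a\sum_{j\in S}\xi_j\cdot c_j^S+O(\la^{2a}),\qquad
\xi_j=-\frac1a\int Y\,\bigl((b_j+y)\cdot\nabla+a\bigr)(u^S)^{z_j}.
\]
By \eqref{eq:sparse} and \eqref{eq:small}, $(u^S)^{z_j}=U+o(1)$ in $L^1$ of the unit ball. Integrating by parts and using \eqref{eq:flat}, we get $\xi_j=(b_j,1)+o(1)$. Finally, $X_nA$ is smooth and is $O(r)$, and $rv^{p-1}\le C$. Hence
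\[
|J_g[X_nA]|\le C\int_0^{r_0}r^{2a}\varpi(r)^2\,dr=C\int_0^{r_0}\min\bigl(1,(\la/r)^{2a}\bigr)\,dr\le C\la^{1/2}.\qedhere
\]
\end{proof}

\subsection{Construction of the solution}
If $E$ is finite and $M$ is not conformally a ball, we fix a point $x_0\in E$ before choosing $\eps$. The constants and $o(1)$ may then depend on $x_0$.

\subsubsection{Step 1: Clouds on a set of capacity zero}
An \emph{$r$-cloud} is a finite sum $\mu=\sum\mu_\al\delta_{x_\al}$ with positive weights, whose points lie in $\Sigma$ at mutual distance at least $r$, such that
\begin{equation}\label{eq:cloud}
\int_r^\infty\mu(B(x_\al,s))^{1/a}\,\frac{ds}{s^2}\le1\qquad\text{for all }\al.
\end{equation}
In particular $\mu_\al\le r^a$.

\begin{lem}\label{lem:cloud}
Let $r>0$ be small.
\begin{enumerate}[\rm(a)]
\item If $\mu$ is an $r$-cloud, $0\le m_\al\le\mu_\al$ and $H=\sum m_\al(r+d(\cdot,x_\al))^{-2a}$, then $H\le Cr^{-a}$ and $G(H^p)\le CH$ on $\Sigma$.
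\item If $K\ne\emptyset$ is compact and $\Capa(K)=0$, there are $r$-clouds $\mu$ supported in $K$, with $\mu(\Sigma)\to0$ as $r\to0$, such that
\[
\int_r^\infty\mu(B(x,2s))^{1/a}\,\frac{ds}{s^2}\ge1\qquad\text{for all }x\in K.
\]
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app:A}.\end{proof}

\subsubsection{Step 2: Choice of the chains}
The chains are grouped into finite \emph{generations} $\mathcal A_0,\mathcal A_1,\dots$. Each chain $\al$ has the following fixed data:
\begin{itemize}
\item a base point $x_\al\in E$ and a first scale $\la_\al$;
\item a pair $(k_\al,q_\al)\in\mathcal Q$, with its radius $\ell_\al$ from Lemma~\ref{lem:radius};
\item numbers $\omega_\al\ge0$ and $\vartheta_\al>0$. We put $\underline t_\al=(\eps\vartheta_\al)^{1/a}$.
\end{itemize}
A number $\bar t\le\eps$ is common to all chains. A \emph{configuration of order $m$} consists of the bubbles $z_{\al,i}=(x_\al,b_{\al,i},\la_{\al,i})$, for $\al\in\mathcal A_0\cup\dots\cup\mathcal A_m$ and $0\le i\le m$, where $\la_{\al,0}=\la_\al$, $b_{\al,m}=0$, and
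\begin{equation}\label{eq:box}
|b_{\al,i}|\le\ell_\al,\qquad t_{\al,i}:=\frac{\la_{\al,i+1}}{\la_{\al,i}}\in[\underline t_\al,\bar t]\qquad(0\le i<m).
\end{equation}
A chain $\beta\ne\al$ is \emph{outer} to $\al$ if its generation is not later than that of $\al$. Let $\tau_\al$ be the sum of $\Phi_{(\al,0),l}$ over the bubbles $l$ of all chains outer to $\al$, and put $\Theta_\al=\omega_\al+\tau_\al$. This is the size of the force that holds the chain in place.

\begin{prop}\label{prop:choice}
For each small $\eps$, the data can be chosen with distinct base points and $\sum\la_\al^a<\infty$, so that every configuration has the following properties.
\begin{enumerate}[\rm(C1)]
\item It is sparse.
\item $d(x_\al,x_\beta)\ge\la_\al/\eps$ if $\beta$ is outer to $\al$.
\item $\vartheta_\al\le\Theta_\al\le\eps\bar t^{\,a}$.
\item The sum of $\Phi_{jl}$, over $j$ in the chain $\al$ and $l$ in later generations, is at most $\eps\vartheta_\al$.
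\item $\bs(z_{\al,0})=\omega_\al\bv_{k_\al,q_\al}(b_{\al,0})+o(1)\Theta_\al$, and $\bs(z_{\al,i})=o(1)\Theta_\al$ for $i\ge1$.
\end{enumerate}
Moreover, $\mathcal W\nu=\infty$ on $E$ for every measure $\nu$ such that, for some $c>0$ and all $\al$,
\begin{equation}\label{eq:mass}
\nu(B(x_\al,\la_\al))\ge c\la_\al^a,\qquad\nu(B(x_\al,s))\ge c(\underline t_\al s)^a\quad\text{for }0<s\le\la_\al.
\end{equation}
When $M$ is the ball, $E$ may first be moved by a M\"obius transformation.
\end{prop}

The last reservation is harmless, since Theorem~\ref{thm:exist} is conformally invariant.

\begin{proof}
Say that a family has \emph{ratio $\kappa$} if the first inequality in \eqref{eq:sparse} holds with $\kappa$ in place of $1+\eps$. We use the inequality $(s+t)^p\le(1+\eta)s^p+C_\eta t^p$ repeatedly.

\medskip\noindent\textbf{One chain.}
Let $S$ be part of a chain and $r=d(\cdot,x_\al)$. Then $U_i\asymp r^{-a}\min(\la_i/r,r/\la_i)^a$. At a given point, choose $i\in S$ minimizing $|\log(\la_i/r)|$. Summing geometric series gives
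\[
W_S-U_i\le C\psi_iU_i,\qquad\psi_i=\min\bigl(1,\ \bar t^{\,a/2}r^{-a}/U_i\bigr).
\]
Thus $W_S^p\le\sum_{i\in S}(1+C\psi_i)U_i^p$ everywhere, and $\int\psi_iU_i^{p+1}\le C\bar t^{\,a/2}$. By Lemma~\ref{lem:bubble}(b), every chain has ratio $1+\eps/4$ if $\bar t$ is small.

By Lemma~\ref{lem:bubble}(d) and (C2), the interaction of $z_{\al,i}$ with the outer chains satisfies
\begin{equation}\label{eq:outer}
\sum_{l\text{ outer}}\Phi_{(\al,i),l}\le C\bar t^{\,ai}\tau_\al.
\end{equation}
So (C2)--(C4) imply $\sum_{l\ne j}\Phi_{jl}\le C\bar t^{\,a}$. We fix $\bar t$ so small that this is also at most $\eps$. The second inequality in \eqref{eq:sparse} then needs no further attention.

\medskip\noindent\textbf{One generation.}
Let $R\ge1/\eps$. Given an $r$-cloud with small $r$, place a chain at each of its points, with a regular first scale
\[
\la_\al\in\bigl[\mu_\al^{1/a}/(RR'),\ \mu_\al^{1/a}/R\bigr].
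\]
Let $\omega_\al=\omega(x_\al,\la_\al)$, $\vartheta_\al=\la_\al^{2a-1/4}$, and take $(k_\al,q_\al)$ from Proposition~\ref{prop:self}(a). That proposition shows that (C5) follows from (C3). Since $\la_\al\le r/R$, (C2) holds within the generation. By Lemmas~\ref{lem:bubble}(d) and~\ref{lem:cloud}(a), the generation contributes at most $CR^{-2a}$ to $\tau_\al$.

Let $S$ be part of the generation. Let $S_\al$ be its part in the chain $\al$, and put
\[
m_\al=\sum_{j\in S_\al}\la_j^a\le2R^{-a}\mu_\al,\qquad H=\sum_\al m_\al(r+d(\cdot,x_\al))^{-2a}\le CW_S.
\]
Each point of $\Sigma$ lies in at most one ball $B(x_\al,r/2)$. Hence $W_S\le\max_\al W_{S_\al}+CH$, and
\[
W_S^p\le(1+\eta)\sum_\al W_{S_\al}^p+C_\eta H^p.
\]
Lemma~\ref{lem:cloud}(a) and homogeneity give $G(H^p)\le CR^{-1}H$. We fix $R$ so large that every such generation has ratio $1+\eps/2$ and contributes at most $\eps\bar t^{\,a}/2$ to $\tau_\al$.

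\medskip\noindent\textbf{The generation $\mathcal A_0$.}
Suppose that $E$ is infinite or that $M$ is the ball. Then $E$ contains two points at an arbitrarily small distance $r$, after a M\"obius transformation in the second case. With weights $r^a/2$ they form an $r$-cloud, and we use it to define $\mathcal A_0$. Here $\tau_\al\ge c(RR')^{-2a}$, while $\omega_\al$ and $\vartheta_\al$ tend to zero with $r$. So (C3) holds for small $r$.

In the remaining case, $\mathcal A_0$ is a single chain at $x_0$, so $\tau_\al=0$. We take $(k_\al,q_\al)$ and $\omega_\al=\vartheta_\al=\omega_*(\la_\al)$ from Proposition~\ref{prop:self}(b). For small $\la_\al$, (C3) holds. So does (C5), because $\omega_*(\la')\le C(\la'/\la)^{1/2}\omega_*(\la)$ for $\la'\le\la$.

\medskip\noindent\textbf{The generation $\mathcal A_N$.}
Choose compact sets $E_1,E_2,\ldots\subset E$ of capacity zero such that each point of $E$ lies in infinitely many of them. Suppose that the earlier generations are chosen, and call their chains old. Take $\rho_N>0$ such that
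\begin{equation}\label{eq:rhoN}
\underline t_\beta\log\frac{\min(\la_\beta,1/N)}{2\rho_N}\ge1\qquad\text{for every old }\beta.
\end{equation}
Let $K=E_N\setminus\bigcup_{\beta\text{ old}}B(x_\beta,\rho_N)$. If $K$ is empty, so is $\mathcal A_N$. Otherwise we define $\mathcal A_N$ by the $r$-cloud of Lemma~\ref{lem:cloud}(b), and check the requirements as $r\to0$.

Property (C2) holds for small $r$. By \eqref{eq:chainbound}, the sum of all old bubbles is at most a constant $C_N$ on a fixed neighborhood of $K$, in every configuration. Since $\Phi_{jl}\asymp\Phi_{lj}\le C\la_l^aU_j(x_l)$, the total interaction between old and new bubbles is at most $CC_N\mu(\Sigma)$. For small $r$ it is less than $2^{-N}\eps\vartheta_\beta$ for each old $\beta$, which gives (C4) after summation over $N$. As $\omega_\al\to0$, the upper bound in (C3) also holds for the new chains. For the lower bound, fix $\beta\in\mathcal A_0$. Since $2a-\frac14>a$, we have $\tau_\al\ge c\la_\beta^a\la_\al^a\ge\vartheta_\al$ for small $r$.

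Next let $W_1$ and $W_2$ be sums of old and of new bubbles. Then
\[
(W_1+W_2)^p\le(1+\eta)(W_1^p+W_2^p)+C_\eta V(W_1+W_2),\qquad V=\min(W_1,W_2)^{p-1}.
\]
The set $K$ has measure zero. So it has an open neighborhood $O$ on which $V\le C_N^{p-1}$ and for which $\|G\one_O\|_\infty$ is as small as we wish. Outside $O$, $W_2\le C_O\,\mu(\Sigma)$. Hence $\|GV\|_\infty\to0$ as $r\to0$, uniformly over configurations and subfamilies. We choose $\eta$ and then $r$ small and apply \eqref{eq:3G}. The first $N+1$ generations together then have ratio $1+\eps(1-2^{-N-1})$. This proves (C1). Finally, we also require
\begin{equation}\label{eq:total}
\mu(\Sigma)\le2^{-N},\qquad N\mu(\Sigma)^{1/a}\le\tfrac12.
\end{equation}

\medskip\noindent\textbf{The Wolff potential.}
Let $\nu$ satisfy \eqref{eq:mass} and let $x\in E_N$. We claim that
\begin{equation}\label{eq:gain}
\int_0^{3/N}\nu(B(x,s))^{1/a}\,\frac{ds}{s^2}\ge c',
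\end{equation}
with $c'>0$ independent of $N$. If $x\in B(x_\beta,\rho_N)$ for an old $\beta$, then $\nu(B(x,s))\ge c(\underline t_\beta s/2)^a$ for $2\rho_N\le s\le\la_\beta$, and \eqref{eq:rhoN} applies. If $x\in K$, we use the disjoint balls $B(x_\al,\la_\al)$, $\al\in\mathcal A_N$. They give $\nu(B(x,3s))\ge c(RR')^{-a}\mu(B(x,2s))$ for $s\ge r$, and Lemma~\ref{lem:cloud}(b) and \eqref{eq:total} apply. For $x\in E$, \eqref{eq:gain} holds for infinitely many $N$, so the integral diverges at $0$.
\end{proof}

\subsubsection{Step 3: Balancing the forces}
\begin{prop}\label{prop:balance}
If $\eps$ is small enough, then for every $m\ge1$ there is a configuration of order $m$ with $c_{\al,i}=0$ for all $\al$ and all $i<m$.
\end{prop}
\begin{proof}
The parameters \eqref{eq:box} form a compact convex set. Write $c'$ for the first $n-1$ components of $c\in\R^n$. Add the vector $\bigl(c'_{\al,i},\ (b_{\al,i},1)\cdot c_{\al,i}\bigr)$ to each $(b_{\al,i},t_{\al,i})$, and take the nearest point of the set. This map is continuous, so it has a fixed point. Fix a chain and omit its index $\al$. At the fixed point:
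\begin{itemize}
\item $(b_i,1)\cdot c_i$ is nonnegative if $t_i=\bar t$, nonpositive if $t_i=\underline t$, and zero otherwise;
\item $c_i'=sb_i$ for some $s\ge0$, and $s=0$ unless $|b_i|=\ell$.
\end{itemize}

Define the tensions $T_i=\Phi_{i,i+1}\asymp t_i^a$ and $T_{-1}=\tau$. Put $\omega_0=\omega$ and $\omega_i=0$ for $i\ge1$. Let $S=\{i',\dots,i\}$ be a segment of the chain with $i<m$. The main terms of $\Phi(S)$ are the two links at its ends, of sizes $(1+o(1))T_{i'-1}$ and $T_i$. (For $i'=0$, the first link consists of the terms of $\tau$.) By Lemma~\ref{lem:bubble}(d), \eqref{eq:outer} and (C4),
\begin{equation}\label{eq:rest}
\text{the other terms of $\Phi(S)$ add up to }o(1)(\Theta+T_{i'-1}+T_i).
\end{equation}
Proposition~\ref{prop:compare} for $S=\{i\}$, Lemma~\ref{lem:bubble}(d) and (C5) now give
\begin{equation}\label{eq:force}
c_i=\omega_i\bv_{k,q}(b_i)+T_{i-1}e_n+T_i\frac{(-2b_i,\ |b_i|^2-1)}{1+|b_i|^2}+o(1)(\Theta+T_{i-1}+T_i).
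\end{equation}
Let $T^*=2k\omega q(b_0)+\tau$. Since $\mathcal Q$ is compact and its polynomials are positive, $T^*\asymp\Theta$. We prove by induction on $i<m$ that
\begin{equation}\label{eq:induct}
c_i=0,\qquad|T_i-T^*|\le T^*/2.
\end{equation}

Assume \eqref{eq:induct} for all smaller indices. Then $\omega_i+T_{i-1}\asymp\Theta$, and \eqref{eq:force} gives
\[
(b_i,1)\cdot c_i=2k\omega_iq(b_i)+T_{i-1}-T_i+o(1)(\Theta+T_i).
\]
If $t_i=\bar t$, then $T_i\ge c\Theta/\eps$ by (C3), and this expression is negative. If $t_i=\underline t$, then $T_i\le C\eps\Theta$, and it is positive. Both cases are excluded at the fixed point. So the expression vanishes, and
\begin{equation}\label{eq:step}
T_i=2k\omega_iq(b_i)+T_{i-1}+o(1)\Theta.
\end{equation}
If $|b_i|=\ell$, then $c_i'=sb_i$, \eqref{eq:force} and \eqref{eq:step} yield
\[
\omega_i\nabla q(b_i)-\Bigl(\frac{4k\omega_iq(b_i)+2T_{i-1}}{1+\ell^2}+s\Bigr)b_i=o(1)\Theta.
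\]
By Lemma~\ref{lem:radius}, the left side has length at least $c(\omega_i+T_{i-1})$, a contradiction. Therefore $c_i'=0$, and so $c_i=0$.

It remains to show that the errors in \eqref{eq:step} do not accumulate. Let $i_0=2a=n-2$. For $i<i_0$, at most $n$ applications of \eqref{eq:step} give $T_i=T^*+o(1)\Theta$. For $i\ge i_0$, all multipliers vanish on $S=\{i_0,\dots,i\}$. Propositions~\ref{prop:compare} and~\ref{prop:flux} then give
\[
\Bigl|\sum_{j\in S,\ l\notin S}\xi_j\cdot F_{jl}\Bigr|\le o(1)\Phi(S)+C\la_{i_0}^{1/2}.
\]
We have $(b,1)\cdot e_n=1$ and $(b,1)\cdot\theta(-b)=-1$. By \eqref{eq:rest}, the sum on the left is thus $T_{i_0-1}-T_i+o(1)\Theta$. Moreover $t_j\le C\Theta^{1/a}$ for $j<i_0$, so $\la_{i_0}\le C\eps\Theta^2$. It follows that
\[
T_i=T_{i_0-1}+o(1)\Theta=T^*+o(1)\Theta,
\]
with an error independent of $i$. This proves \eqref{eq:induct} for small $\eps$.
\end{proof}

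\subsubsection{Step 4: Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix a small $\eps$. Let $u_m$ solve \eqref{eq:proj} for the configuration of Proposition~\ref{prop:balance}. Then $W/2\le u_m\le2W$ on $\Sigma$, and
\[
u_m=G(u_m^p+f_m),\qquad\|f_m\|_{L^1}\le C\bar t^{\,am}\sum_\al\la_\al^a\to0.
\]
By \eqref{eq:sparse}, every subfamily satisfies $\int W_S^p\le C\int G(W_S^p)\le C\sum_{j\in S}\la_j^a$. For the bubbles of scale less than $\eta$, this is at most $C\sum_\al\min(\la_\al,\eta)^a$, which tends to zero with $\eta$. The sum of the other bubbles is bounded independently of $m$. So the functions $u_m^p$ are uniformly integrable. Since $G$ is compact on $L^1(\Sigma)$, a subsequence of $u_m$ converges almost everywhere, hence in $L^p$, to a solution of $u=G(u^p)$.

Each bubble satisfies $\int_{B(x,\la)}U_z^p\ge c\la^a$. If $s\le\la_\al$ and $m$ is large, the chain $\al$ has a scale in $[\underline t_\al s,s]$. Therefore $\nu=u^p\,d\sigma$ satisfies \eqref{eq:mass}. So $u>0$ and $\mathcal W\nu=\infty$ on $E$. By \eqref{eq:chainbound}, $u\le Cd(\cdot,E)^{-2a}$ on $\Sigma$. Elliptic regularity shows that the extension $u=G(u^p)$ is smooth on $M\setminus\overline E$. By \eqref{eq:green},
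\begin{equation}\label{eq:lower}
u(x')\ge c\,s^{-2a}\nu(B(x,s))\qquad\text{for }x\in\Sigma,\ x'\in M,\ s=d(x,x').
\end{equation}

Let $x$ be an isolated point of $\overline E$. The sum of the chains based at other points is bounded near $x$. Since $\mathcal W\nu(x)=\infty$, some chain is based at $x$. Then \eqref{eq:mass} and \eqref{eq:lower} give the lower bound in \eqref{eq:twosided}. The upper bound holds on $\Sigma$ by \eqref{eq:chainbound}, and in $M$ by integration against $G$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}
\subsection{Necessity}
Let $u$ be a complete positive solution of \eqref{eq:main} and let $\bar g=u^{2/a}g$. We do not assume that $M$ has positive type. By solving a Dirichlet problem for $L_g$ in a thin collar and changing $g$ conformally, we may assume that $R_g=0$ near $\Sigma$. Then $u$ is positive and harmonic in the collar. By Fatou's theorem \cite{CFMS}, it has a finite limit along almost every segment normal to $\Sigma$. Such a segment has finite $\bar g$-length and cannot end in $\Lambda$. So $\Lambda$ has measure zero in $\Sigma$.

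Fix $o\in M\setminus\Lambda$ and put
\[
\psi_L=\min\bigl(1,\ (2-d_{\bar g}(o,\cdot)/L)_+\bigr).
\]
By completeness, $\psi_L$ has compact support in $M\setminus\Lambda$. Also $|\nabla\psi_L|_g\le u^{1/a}/L$. Test the equation with $\varphi=\psi_L^2(1-u/t)_+$, where $t>0$. Since $u$ is bounded on the support of $R_g$,
\begin{align*}
\int_\Sigma(u^p-ah_gu)\varphi&\le\int_{M\cap\{u<t\}}\Bigl(-\frac1t\psi_L^2|\nabla u|^2+2\psi_L|\nabla u||\nabla\psi_L|\Bigr)+C\\
&\le t\int_{M\cap\{u<t\}}|\nabla\psi_L|^2+C\le Ct^{1+2/a}L^{-2}+C.
\end{align*}
The function $u^p-ah_gu$ is bounded below. Letting $L\to\infty$ and then $t\to\infty$, we obtain $\int_\Sigma u^p<\infty$. Since $n/(2a)=p$,
\[
\int_\Sigma|\nabla\psi_L|^{n/2}\le L^{-n/2}\int_\Sigma u^p\to0.
\]
The functions $1-\psi_L$ equal $1$ near $\Lambda$ and tend to zero boundedly almost everywhere. Hence $\Capa(\Lambda)=0$, which is (ii).

If $\varphi$ is smooth and vanishes near $\Lambda$, testing the equation with $\varphi^2/u$ gives
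\[
\mathcal E_g(\varphi)=\int_Mu^2|\nabla(\varphi/u)|^2+\int_\Sigma u^{p-1}\varphi^2.
\]
Such functions are dense in $H^1(M)$, because $\dim_H\Lambda\le a<n-2$. By Fatou's lemma, $\mathcal E_g(\varphi)\ge\int_\Sigma u^{p-1}\varphi^2$ for all $\varphi\in H^1(M)$. The first eigenfunction of $-L_g$ with the condition $B_g\varphi=0$ is positive on $M$, so its eigenvalue is positive. This is (i).

Finally, if $M$ is the ball and $\Lambda$ is a point, then $u$ corresponds to a positive solution on the closed half-space. By the theorem of Li and Zhu \cite{LiZhu}, every such solution is a translate and dilate of $U$. Its metric is that of a ball with one boundary point removed, which is not complete. This proves (iii).

\subsection{Sufficiency and weak solutions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown above. Assume (i)--(iii), and apply Theorem~\ref{thm:exist} with $E=\Lambda$. The function $u=G(u^p)$ solves \eqref{eq:main} and has a positive lower bound. So a curve of finite length in $u^{2/a}g$ that leaves every compact subset of $M\setminus\Lambda$ has finite $g$-length, and converges to some $x\in\Lambda$. By \eqref{eq:lower}, its length is at least
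\[
c\int_0^{s_0}\nu(B(x,s))^{1/a}\,\frac{ds}{s^2}=\infty,\qquad\nu=u^p\,d\sigma,
\]
for some $s_0>0$. This contradiction shows that $u$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Points have capacity zero, since $n/2<n-1$. Apply Theorem~\ref{thm:exist} to a countable dense subset $E$ of $\Lambda$. The weak formulation is Green's formula for $u=G(u^p)$ with $u^p\in L^1(\Sigma)$. If $u$ were bounded near a point of $\Lambda$, then $\mathcal W(u^p\,d\sigma)$ would be finite at the nearby points of $E$.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{lem:bubble} and~\ref{lem:cloud}}\label{app:A}
\begin{proof}[Proof of Lemma~\ref{lem:bubble}]
(a) The convolution of $d^{-2a}$ with $\la^{a+1}(\la+d(\cdot,x))^{-2a-2}$ over $\Sigma$ is comparable to $\la^a(\la+d(\cdot,x))^{-2a}$, and the lower bound comes from $B(x,\la)$ alone. This gives the two-sided bounds. The convergence follows from \eqref{eq:green} and \eqref{eq:flat} by dominated convergence.

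(b) By \eqref{eq:3G}, it suffices to show that $\|GV\|_\infty$ is small for $V=\psi U_z^{1/a}$. We have $V\le C\la(\la+d(\cdot,x))^{-2}$, and so
\[
\|V\|_\infty\le C/\la,\qquad\|V\|_{L^{n-1}}^{n-1}\le\eta',\qquad\|V\|_{L^{3(n-1)/4}}\le C\la^{1/3}.
\]
Split the integral for $GV(x')$ at the distances $\la/K$ and $K\la$ from $x'$, and use these three norms in turn. H\"older's inequality gives
\[
GV\le C\bigl(K^{-1}+(\eta')^{1/(n-1)}\log K+K^{-1/3}\bigr).
\]
Choose $K$ large and then $\eta'$ small.

(c) Consider a sequence with $\la\to0$, and points $x'\in\Sigma$. If $d(x',x)/\la$ stays bounded, the claims follow from (a), \eqref{eq:green} and \eqref{eq:flat}. Suppose that $d(x',x)/\la\to\infty$. By (b), the parts of the sources outside $B(x,K\la)$ are negligible for large fixed $K$. On that ball, $G(x',\cdot)/G(x',x)\to1$ by \eqref{eq:green} and continuity. After division by $\la^aG(x',x)$, the values of $U_z$, $G(U_z^p)$ and $G(p\,\theta_zU_z^p)$ at $x'$ therefore tend to $\int U^p$, $\int U^p$ and $p\int\theta U^p$. Letting $|y|\to\infty$ in \eqref{eq:flat} shows that $p\int\theta U^p=e_n\int U^p$. As $\theta_z(x')\to e_n$, the claims follow.

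(d) Approximate symmetry follows from (c) and the symmetry of $G$. For $\la_l\le\la_j$, the bound $U_j\le C\min(\la_j^{-a},\la_j^aG(\cdot,x_j))$ gives
\[
\Phi_{jl}\le C\min\bigl(\la_j^{-a}\la_l^a,\ \la_j^aU_l(x_j)\bigr).
\]
This is the upper bound. Integration over $B(x_l,\la_l)$ gives the lower bound.

If $\la_l+d(x_j,x_l)\ge\la_j/\eps$, then $\Phi_{jl}^{p-1}\le C\eps$, and $U_l\le C\la_j^{-a}\Phi_{jl}$ on $B(x_j,\la_j/\sqrt\eps)$. The integral of $U_jU_l^p$ over this ball is at most $C\eps^{-1/2}\Phi_{jl}^p\le C\sqrt\eps\,\Phi_{jl}$. Outside it, $\theta_j=e_n+o(1)$.

If $x_l=x_j$ and $\la_l\le\eps\la_j$, the integral of $U_jU_l^p$ outside $B(x_j,\sqrt\eps\,\la_j)$ is at most $C\eps^{-1/2}(\la_l/\la_j)^{a+1}\le C\sqrt\eps\,\Phi_{jl}$. Inside that ball, $\theta_j=\theta(-b_j)+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cloud}]
The kernel $G$ is comparable to the Riesz kernel of order one on $\Sigma$. Wolff's inequality \cite[Section 4.5]{AH}, applied in finitely many charts, reads
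\begin{equation}\label{eq:wolff}
\int(G\nu)^p\le C\int\mathcal W\nu\,d\nu\qquad\text{for every measure }\nu\ge0.
\end{equation}

(a) The argument is of the type used in \cite{MV}. Let $\nu$ be obtained by spreading the mass $m_\al$ uniformly over $B(x_\al,r/2)$. Then $G\nu\asymp H$, and $\nu$ has density at most $Cr^{-a-1}$. By \eqref{eq:cloud}, $\mu(B(x_\al,s))\le s^a$ for $s\ge r$. These facts and \eqref{eq:cloud} give $\nu(B(x,s))\le Cs^a$ for all $x$ and $s$, then $H\le Cr^{-a}$, and $\mathcal W\nu\le C$ on the support of $\nu$.

Fix $x$ and put
\[
\varphi(s)=\int_s^\infty\nu(B(x,t))\,t^{-2a-1}\,dt\le Cs^{-a},\qquad\text{so that }\varphi(0)\asymp G\nu(x).
\]
Split $\nu$ into its parts inside and outside $B(x,2s)$, and apply \eqref{eq:wolff} to the first part. This gives
\[
\int_{B(x,s)}(G\nu)^p\le C\nu(B(x,2s))+Cs^{2a+1}\varphi(s)^p.
\]
Multiply by $s^{-2a-1}$ and integrate in $s$. Since $s\varphi^{p-1}\le C$, an integration by parts yields
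\[
G\bigl((G\nu)^p\bigr)(x)\le C\varphi(0)+C\int_0^\infty s\varphi^{p-1}|\varphi'|\,ds\le C\varphi(0).
\]

(b) Let $\{x_\al\}$ be a maximal $r$-separated subset of $K$. For weights $\mu_\al\in[0,2r^a]$, let $w_\al$ be the integral in \eqref{eq:cloud}. Replace each $\mu_\al$ by the point of $[0,2r^a]$ nearest to $\mu_\al+1-w_\al$. This continuous map has a fixed point. There $\mu_\al<2r^a$, since otherwise $w_\al>1$. So $w_\al\ge1$ for all $\al$, with equality if $\mu_\al>0$. The points with positive weight form an $r$-cloud. The lower bound in (b) follows because each $x\in K$ is within distance $r$ of some $x_\al$.

The total masses are bounded, by the growth estimate in (a). Let $\mu^0$ be a weak limit as $r\to0$. It is supported in $K$, and each point of its support is a limit of points of the clouds. By \eqref{eq:cloud} and Fatou's lemma, $\mathcal W\mu^0\le1$ on that support. So $G\mu^0\in L^p$ by \eqref{eq:wolff}. Every Lipschitz function on $\Sigma$ satisfies $|\psi|\le CG(|\nabla\psi|+|\psi|)$, and $n/2$ is the exponent conjugate to $p$. If $\psi\ge1$ near $K$, then
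\[
\mu^0(K)\le C\int(|\nabla\psi|+|\psi|)\,G\mu^0\le C\|\psi\|_{W^{1,n/2}}\|G\mu^0\|_{L^p}.
\]
Since $\Capa(K)=0$, we get $\mu^0=0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:positive} and Proposition~\ref{prop:self}}\label{app:B}
For a metric $g$ on the unit ball, let $\mathrm{II}$ be the second fundamental form of the boundary, $H$ its trace and $g^\top$ the induced metric. Put
\[
\mathcal F(g)=\int_{\mathbb B}R_g+\int_{\partial\mathbb B}\bigl(2H-2(n-2)\bigr).
\]
By conformal covariance, $J(g,v)$ is a fixed positive multiple of $\mathcal F(a^{-2}v^{2/a}g)$. The first variation is \cite{Araujo}
\begin{equation}\label{eq:firstvar}
\mathcal F'(g)[T]=-\int_{\mathbb B}\bigl\langle\mathrm{Ric}-\tfrac12R_gg,T\bigr\rangle-\int_{\partial\mathbb B}\bigl\langle\mathrm{II}-(H-n+2)g^\top,T^\top\bigr\rangle.
\end{equation}
It vanishes at the flat metric. Lie derivatives along fields tangent to $\partial\mathbb B$ therefore lie in the kernel of the Hessian $\mathcal F''$ there.

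\begin{proof}[Proof of Lemma~\ref{lem:positive}]
We use the following Korn inequality \cite{Dain}. On a bounded Lipschitz domain of $\R^n$, $n\ge3$, the $H^1$ norm of a vector field $V$ is controlled by the $L^2$ norms of $V$ and of the trace-free part of $\mathcal L_V\delta$.

\medskip\noindent\textbf{1. The Hessian on transverse traceless tensors.}
Let $T$ be a smooth, trace-free and divergence-free tensor on $\mathbb B$. Suppose that $T(\nu,e_i)=0$ for boundary tangent vectors $e_i$, where $\nu$ is now the outer normal, and put $t=T(\nu,\nu)$. Differentiating the boundary condition tangentially, and then using $\operatorname{div}T=0$, gives
\[
\nabla_iT_{j\nu}=t\delta_{ij}-T_{ij},\qquad\nabla_\nu T_{\nu\nu}=-nt.
\]
The variations in the direction $T$ are $\mathrm{Ric}'=-\frac12\Delta T$, $R'=0$, and
\begin{align*}
\mathrm{II}'_{ij}&=\tfrac12(\nabla_\nu T_{ij}-\nabla_iT_{j\nu}-\nabla_jT_{i\nu}+t\delta_{ij})=\tfrac12\nabla_\nu T_{ij}+T_{ij}-\tfrac12t\delta_{ij},\\
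H'&=\textstyle\sum_i(\mathrm{II}'_{ii}-T_{ii})=\tfrac12t.
\end{align*}
So the boundary tensor in \eqref{eq:firstvar} has variation $\frac12\nabla_\nu T_{ij}-t\delta_{ij}$. Integration by parts gives
\begin{equation}\label{eq:TT}
\mathcal F''(T,T)=-\frac12\int_{\mathbb B}|\nabla T|^2-\frac{n+2}2\int_{\partial\mathbb B}t^2\le-c\|T\|_{H^1}^2.
\end{equation}
The last inequality holds because no nonzero parallel trace-free tensor satisfies the boundary condition. Also $\int_{\partial\mathbb B}t=\int_{\mathbb B}\operatorname{div}(Tx)=0$. By \eqref{eq:firstvar}, $\mathcal F'(s\delta)[T]=0$ for all $s>0$, and thus $\mathcal F''(T,\delta)=0$.

\medskip\noindent\textbf{2. A lower bound for $Q$.}
Let $A$ be smooth with compact support in $\overline{\R^n_+}$, and regard $\tilde A=a^{-2}U^{2/a}A$ as a tensor on $\mathbb B$. Minimize the $L^2$ norm of $T=\tilde A-\mathcal L_V\delta-f_0\delta$ over functions $f_0$ and fields $V$ tangent to the boundary. By Korn's inequality and elliptic regularity, there is a smooth minimizer. The Euler--Lagrange equations say that $T$ is as in part 1.

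Modulo a Lie derivative, $(A,\phi_A)$ corresponds to a variation $T+f\delta$. The $\mathcal X_iU$ also correspond to Lie derivatives. So the definition of $\phi_A$ gives $\mathcal F''(T+f\delta,f'\delta)=0$ for all $f'$. The choice $f'=1$ gives $\int_{\partial\mathbb B}f=0$, and hence $\mathcal F''(f\delta,f\delta)\ge0$ by \eqref{eq:steklov}. The choice $f'=f$ then gives
\[
\mathcal F''(T+f\delta,T+f\delta)=\mathcal F''(T,T)-\mathcal F''(f\delta,f\delta)\le-c\|T\|_{H^1}^2.
\]
Apply Hardy's inequality at the point of $\partial\mathbb B$ corresponding to infinity, and return to $\R^n_+$. We obtain a smooth trivial tensor $A^0$ such that
\begin{equation}\label{eq:coercive}
Q(A)\ge c\int_{\R^n_+}|A-A^0|^2\jy^{2-2n}.
\end{equation}

\medskip\noindent\textbf{3. Polynomial tensors.}
Let $0\ne A\in\mathcal N_k$, and let $D$ be a half-ball centered on the boundary. We claim that $A$ has positive distance in $L^2(D)$ from the trivial tensors. By Korn's inequality, the trivial tensors with $V\in H^1(D)$ and $f\in L^2(D)$ form a closed subspace. Suppose that $A=\mathcal L_V\delta+f\delta$ lies in it. For $n\ge3$, the third derivatives of $V$ are linear combinations of second derivatives of the trace-free part of $\mathcal L_V\delta$. So $V$ and $f$ are polynomials, which contradicts the choice of $\mathcal N_k$.

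If $k<a$, then \eqref{eq:coercive} and the claim bound $Q(\chi_LA(b+\cdot))$ below by a positive number independent of large $L$. These tensors converge to $A(b+\cdot)$ in $\|\cdot\|_*$, so $q_A(b)>0$. The bound on the degree is clear.

If $k=a$, let $D$ have center $e_1$ and radius $1/4$. By homogeneity, each of the disjoint half-balls $2^jD\subset\{|y|\le L\}$, $j\ge0$, contributes a fixed positive amount to \eqref{eq:coercive} for $\chi_LA$. So $Q(\chi_LA)\ge c\log L$. The upper bound follows from $\|\chi_LA\|_*^2\le C\log L$.
\end{proof}

The proof of Proposition~\ref{prop:self}(b) uses the positive mass theorem in the following form. Suppose that a connected manifold $(X,\bar g)$ is scalar-flat with minimal boundary. Suppose that, outside a compact set, it is the complement of a half-ball in $\R^n_+$, with $\bar g=\delta+O(|y|^{-\beta})$ for some $\beta>a$ and the corresponding bounds on two derivatives. Then its mass
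\begin{equation}\label{eq:adm}
\mathfrak m=\lim_{r\to\infty}\Bigl\{\int_{|y|=r,\,y_n>0}(\partial_j\bar g_{ij}-\partial_i\bar g_{jj})\frac{y_i}r+\int_{|y|=r,\,y_n=0}\bar g_{in}\frac{y_i}r\Bigr\}
\end{equation}
is positive unless $X$ is isometric to $\R^n_+$. This is the theorem of Almaraz, Barbosa and de Lima \cite{ABL} when $n\le7$ or $X$ is spin. Their doubling argument reduces it in every dimension to the positive mass theorem without boundary, for which we refer to \cite{SY2}.

\begin{proof}[Proof of Proposition~\ref{prop:self}]
Let $(u,\bs)$ solve \eqref{eq:proj} for the bubble $z$. By Lemma~\ref{lem:bubble}(a) and elliptic estimates, $|\nabla^lu^z|\le C\jy^{-2a-l}$ for $l\le2$. Also $u^z\to U$ locally uniformly on the boundary.

\medskip\noindent\textbf{1. A formula for the multiplier.}
Let $\rho$ be small and $L=\rho/\la$ large. In this proof, $o(1)$ refers to $\rho+1/L\to0$. Put
\[
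\hat A=\chi_L\,A(\la(b+\cdot)),\qquad\hat g=\delta+\hat A,\qquad v=\chi_Lu^z+(1-\chi_L)U,\qquad\phi=v-U,
\]
and $\Xi=\|\hat A\|_*+\sum_i\|X_i\hat A\|_*$. Then $|\hat A|_2+|X_i\hat A|_2\le C\rho$, $\int Y\phi=0$, and
\begin{equation}\label{eq:resid}
J_v(\hat g,v)[\psi]=-\bs\cdot\int Y\psi+\mathcal R[\psi].
\end{equation}
The functional $\mathcal R$ is given by $-L_{\hat g}v$ and $B_{\hat g}v-v^p$ on the half-annulus $L\le|y|\le2L$. These are $O(L^{-2a-2})$ and $O(L^{-2a-1})$. So its dual norm and its values on $\mathcal X_iv$ satisfy
\begin{equation}\label{eq:R}
\|\mathcal R\|\le CL^{-a},\qquad|\mathcal R[\mathcal X_nv]|\le CL^{-2a},\qquad|\mathcal R[\mathcal X_iv]|\le CL^{-2a-1}\quad(i<n).
\end{equation}

On the boundary, $0<v\le CU$, $U^{p-1}\le C\jy^{-2}$ and $\phi\to0$ locally uniformly. Hence
\[
|v^p-U^p-pU^{p-1}\phi|=o(1)\jy^{-1}|\phi|,\qquad|v^{p+1}-U^{p+1}-(p+1)U^p\phi|\le C\jy^{-1}\phi^2.
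\]
The form $\mathcal E_g$ is quadratic in $v$, and its coefficients are smooth functions of $g$ and its first two derivatives. Taylor expansion at the critical point $(\delta,U)$, together with \eqref{eq:hardy}, therefore gives
\begin{align*}
J_v(\hat g,v)[\psi]&=\mathcal J\bigl((\hat A,\phi),(0,\psi)\bigr)+o(1)(\Xi+\|\phi\|)\|\psi\|,\\
J_g(\hat g,v)[X_i\hat A]&=\mathcal J\bigl((\hat A,\phi),(X_i\hat A,0)\bigr)+O(\rho)(\Xi+\|\phi\|)^2.
\end{align*}
In the second remainder, the factor $|X_i\hat A|_2$ has been bounded by its supremum.

Insert the first expansion into \eqref{eq:resid}, with $\int Y\psi=0$. Invertibility on this subspace yields $\|\phi-\phi_{\hat A}\|\le C\|\mathcal R\|+o(1)\Xi$. Moreover $\int Y\mathcal X_iv=-ae_i+o(1)$. The second expansion and the identity \eqref{eq:poh} now give
\begin{equation}\label{eq:formula}
\bs_i=2Q(\hat A,X_i\hat A)-\frac1a\mathcal R[\mathcal X_iv]+o(1)(|\bs|+\Xi^2)+O\bigl(\Xi\|\mathcal R\|+\|\mathcal R\|^2\bigr).
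\end{equation}

\medskip\noindent\textbf{2. Terms of degree less than $a$.}
Take $\rho=(\log\frac1\la)^{-1/(4a)}$, so that $L^{-2a}=\la^{2a}(\log\frac1\la)^{1/2}$. Let
\[
A^z=\sum_{1\le k<a}\la^kA_k(b+\cdot),\qquad\sigma^2=\omega(x,\la)+\la^{2a-1/4}.
\]
Then $\|A^z\|_*\le C\sigma$ and $\|(1-\chi_L)A^z\|_*=o(1)\sigma$. Also $|\hat A-\chi_LA^z|_2\le C(\la\jy)^{a-1/16}$, so this difference has norm $O(\la^{a-1/16})=o(1)\sigma$. The same bounds hold after applying $X_i$. By \eqref{eq:R} and \eqref{eq:formula},
\[
\bs_i=2Q(A^z,X_iA^z)+o(1)\sigma^2,
\]
uniformly in $x$ and $b$. For $P\in\mathcal N_k$ and $P_b=P(b+\cdot)$, Euler's identity gives $X_nP_b=kP_b-b\cdot\nabla P_b$. Hence
\[
\bigl(2Q(P_b,X_iP_b)\bigr)_{1\le i\le n}=\bigl(\nabla q_P(b),\ 2kq_P(b)-b\cdot\nabla q_P(b)\bigr).
\]
At a regular scale with $\omega>0$, we have $A^z=\omega^{1/2}(P_b+O(\eps))$, where $P=A_k/|A_k|$ comes from the dominant term. If $\omega=0$, take $(k,q)=(a,1)$. This proves (a).

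It also proves (b) when the first nonzero $A_k$ at $x$ has $k<a$. In that case we take $\omega_*=|A_k|^2\la^{2k}$, and note that $2k\le2a-1$.

\medskip\noindent\textbf{3. The first nonzero term has degree $a$.}
Keep the same $\rho$. In the norm $\|\cdot\|_*$,
\[
\hat A=\la^a\chi_LA_a+O(\la^a),\qquad X_n\hat A=a\hat A+O(\la^a),\qquad X_i\hat A=O(\la^a)\quad(i<n).
\]
By Lemma~\ref{lem:positive}, $\omega_*=\la^{2a}Q(\chi_LA_a)$ is comparable to $\la^{2a}\log(1/\la)$. Also $\Xi^2\le C\omega_*$ and $L^{-2a}=o(1)\omega_*$. So \eqref{eq:formula} gives $\bs=\omega_*(2ae_n+o(1))$. Since $\bv_{a,1}=2ae_n$, this is (b).

\medskip\noindent\textbf{4. All $A_k$ with $k\le a$ vanish.}
Let $\beta=a+\frac14\in(a,2a)$, so that $A=O(|\zeta|^\beta)$. Let $\Gamma=G(\cdot,x)/(\gamma w_x)$. Applied to $|\zeta|^{-2a}$, the operators $L_{\delta+A}$ and $B_{\delta+A}$ give $O(|\zeta|^{\beta-n})$ and $O(|\zeta|^{\beta-n+1})$. Integrating these errors against the Green function, we get
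\[
\Gamma=|\zeta|^{-2a}+O(|\zeta|^{\beta-2a}),
\]
with the corresponding bounds on derivatives. In the coordinates $\zeta/|\zeta|^2$, the metric $\bar g=(\Gamma w_x)^{2/a}g$ on $M\setminus\{x\}$ satisfies the hypotheses of the positive mass theorem. If it were the flat half-space, $M$ would be conformally a ball \cite{Escobar}. So $\mathfrak m>0$.

Fix $\rho$ and let $\la\to0$. In the coordinates $\zeta$, away from $0$, the function $\la^{-a}u/w_x$ converges smoothly to $c_*\Gamma$, where $c_*=\gamma\int U^p=(n-2)^a$. Likewise, $\hat g$ and the correspondingly rescaled $v$ converge to $g_\rho$ and $c_*\Gamma_\rho$, where
\[
g_\rho=\delta+\chi_\rho A,\qquad\Gamma_\rho=\chi_\rho\Gamma+(1-\chi_\rho)|\zeta|^{-2a}.
\]
On the half-annulus $\rho\le|\zeta|\le2\rho$, these differ from $\delta$ and $|\zeta|^{-2a}$ by relative errors $O(\rho^\beta)$. Thus, for small $\la$,
\[
\|\mathcal R\|\le C\rho^\beta L^{-a}=C\la^a\rho^{1/4},\qquad\Xi\le C\la^\beta L^{\beta-a}=C\la^a\rho^{1/4}.
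\]
On the same half-annulus, $\mathcal X_n\Gamma_\rho=-a\Gamma_\rho+O(\rho^{\beta-2a})$. Integrating over it and over its flat boundary, we find
\[
\lim_{\la\to0}\la^{-2a}\mathcal R[\mathcal X_nv]=-ac_*^2\Bigl(-\int\Gamma_\rho L_{g_\rho}\Gamma_\rho\,dV+\int\Gamma_\rho B_{g_\rho}\Gamma_\rho\,d\sigma\Bigr)+O(\rho^{1/2}).
\]
The expression in parentheses is $c_n(\int R\,dV+2\int H\,d\sigma)$ for the metric $\Gamma_\rho^{2/a}g_\rho$. In inverted coordinates, this metric is $\delta+O(\rho^\beta)$ on the half-annulus. It is Euclidean inside radius $1/(2\rho)$ and equals $\bar g$ outside radius $1/\rho$. The linear parts of $R$ and $2H$ integrate to the expression in \eqref{eq:adm} at $r=1/\rho$. The quadratic parts contribute $O(\rho^{2\beta-2a})=O(\rho^{1/2})$.

We insert these estimates and the last bound of \eqref{eq:R} into \eqref{eq:formula}, let $\la\to0$, and then let $\rho\to0$. This gives
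\[
\la^{-2a}\bs(z)\to c_nc_*^2\,\mathfrak m\,e_n,
\]
uniformly in $b$. So (b) holds with $(k,q)=(a,1)$ and $\omega_*=c_nc_*^2\mathfrak m\la^{2a}/(2a)$.
\end{proof}

\end{document}
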